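\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\fq}{\mathfrak q}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hv}{\widehat v}
\newcommand{\hu}{\widehat u}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

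\title{Optimality conditions without smallness for the steady self-propulsion of a rigid body in a Navier--Stokes liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid body moves steadily through a Navier--Stokes liquid with a prescribed velocity $V=\xi+\omega\times x$. It is propelled only by a boundary velocity $v_*$, which is to be chosen so as to minimize the drag functional. Hishida, Silvestre and Takahashi obtained the first order optimality system for small $\xi$, $\omega$ and $v_*$. We obtain it for all $\xi,\omega\in\R^3$ and for local minimizers of any size, with controls that are tangential, localized, or both. The state is not assumed to be unique or nondegenerate. If a bound on the control is imposed and is active, at most countably many values of the bound must be excluded, and an example shows that exceptions can occur. Tangential controls need no bound: unless $V$ is a pure rotation, the drag of a smooth body attains its minimum over all such flows of finite energy, and every minimizer is smooth. The main step is to exclude abnormal Lagrange multipliers by means of the second variation.
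\end{abstract}

\tableofcontents

\section{Introduction}

Let a rigid body $\cS$ travel, free of external forces and torques, through a viscous incompressible liquid that fills $\Omega=\R^3\setminus\cS$. Its only means of propulsion is a velocity distribution $v_*$ on its surface. If the motion is steady in the frame of the body, and $V(x)=\xi+\omega\times x$ is the velocity of $\cS$, then the velocity $v$ and pressure $p$ of the liquid satisfy
\begin{gather}
-\div\sigma(v,p)+(v-V)\cdot\nabla v+\omega\times v=0,\qquad \div v=0\quad\text{in }\Omega,\label{s1}\\
v=V+v_*\quad\text{on }\dO,\qquad \lim_{|x|\to\infty}v(x)=0,\label{s2}\\
m\,\xi\times\omega+\int_\dO\big[-\sigma(v,p)n+(v_*\cdot n)(v+\omega\times x)\big]\,d\gamma=0,\label{s3}\\
(I\omega)\times\omega+\int_\dO x\times\big[-\sigma(v,p)n+(v_*\cdot n)(v+\omega\times x)\big]\,d\gamma=0.\label{s4}
\end{gather}
Here $\sigma(v,p)=2D(v)-p\,\mathbb I_3$, $D(v)$ is the symmetric gradient, and $n$ is the unit normal pointing out of $\Omega$. The viscosity and both densities equal $1$. We take $\int_\cS x\,dx=0$ and set $m=|\cS|$, $I=\int_\cS(|x|^2\mathbb I_3-x\otimes x)\,dx$. Throughout, $\cS$ is the closure of a bounded domain with connected boundary of class $C^3$. Given $V$, we wish to minimize the drag functional $\int_\dO v\cdot\sigma(v,p)n\,d\gamma$, which the energy equation turns into
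\begin{equation}\label{J}
J(v)=2\int_\Omega|D(v)|^2\,dx+\frac12\int_\dO(v_*\cdot n)|v|^2\,d\gamma .
\end{equation}

The model goes back to Galdi \cite{G99}. Hishida, Silvestre and Takahashi showed in \cite{HST17} that every small $V$ can be produced by a tangential control, or by a control supported in a given open set $\Gamma\subset\dO$. In \cite{HST20}, the work closest to ours, they proved that optimal controls exist and derived the first order optimality system \cite[Theorem 7.5]{HST20}. They require $\xi$ and $\omega$ to be small, and they confine the control, up to a finite-dimensional corrector, to a small ball of $W^{3/2,2}(\dO)$. We know of no optimality result for this problem with large data. The recent existence theorem \cite{NRS} allows large $v_*$, but concerns the direct problem, in which $V$ is unknown. Optimal tangential propulsion in the linear Stokes approximation is treated in \cite{BDVZ}. For the control of steady flows in bounded domains, where the state need not be unique, see \cite{AC,GHS}.

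Our aim is to remove the smallness assumptions. The main result, Theorem \ref{main}, says that the optimality system of \cite{HST20} holds for \emph{all} $\xi,\omega\in\R^3$, at local minimizers of any size. It also covers controls that are tangential and localized at the same time. When the control is subject to an active bound $\kappa$, a countable set of values of $\kappa$ is excluded. Remark \ref{sharp} shows that an exclusion is necessary. For tangential controls on a smooth body we dispense with the bound altogether. Theorems \ref{exist} and \ref{smooth} show that, unless $V$ is a pure rotation (that is, $\omega\ne0$ and $\xi\cdot\omega=0$), a global minimizer exists, is smooth, and solves the optimality system.

Two questions of existence remain open; the necessary conditions do not depend on them. For a pure rotation we find a minimizer with finite Dirichlet integral, but we do not prove that its kinetic energy is finite. For localized controls we do not prove that every large $V$ can be produced.

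With large data there is no control-to-state mapping to differentiate. Lagrange's rule is still available, but it involves $J$ only if the multiplier is normal. An abnormal multiplier is a solution $u$ of the homogeneous adjoint system which equals a rigid motion $u_\cS$ on $\dO$ and has no tangential stress on $\Gamma$. Unique continuation as in \cite{FL} does not apply, for two reasons. Tangential controls give no information on the adjoint pressure, and for $\omega\ne0$ the field $u-u_\cS$ solves an inhomogeneous equation.

We use the nonlinearity instead. By a theorem of Arutyunov \cite{Ar}, a minimizer has a multiplier whose second variation has finite index. We test that variation with linearized flows concentrated at points of $\Gamma$, and find that $u-u_\cS$ vanishes on $\Gamma$ together with its derivatives up to order three. This removes both obstacles. The strategy is modelled on the derivation of Goh's conditions for abnormal geodesics \cite{AS}.

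The paper is organized as follows. Section \ref{s:not} fixes the functional setting, and Section \ref{s:lin} proves that the linearized problem is Fredholm among fields of finite energy. Section \ref{s:state} formulates the control problems, and Section \ref{s:ex} deals with the existence of minimizers. Abnormal multipliers are studied in Section \ref{s:abn}. The optimality conditions are derived in Section \ref{s:opt}.

\section{Notation and auxiliary results}\label{s:not}

The norms of $L^q$ and $W^{m,q}$ are written $\|\cdot\|_q$ and $\|\cdot\|_{m,q}$, with the domain added when needed. We put $d(x)=\dist(x,\dO)$, which is $C^3$ near $\dO$. We fix a ball $B_R\supset\cS$ centred at the origin and set $\Omega_R=\Omega\cap B_R$. Constants may depend on $\Omega$, on $V$ and on the state under consideration. The operator
\[
Ku=V\cdot\nabla u-\omega\times u
\]
preserves solenoidal fields and commutes with $\Delta$ and $\curl$. Let $\cW$ be the space of solenoidal $v\in L^6(\Omega)$ with $\nabla v\in L^2(\Omega)$, normed by $\|\nabla v\|_2$. Let $\cW_0$ be the subspace of fields with zero trace, and let $D^{-1,2}(\Omega)$ be the dual of $C_0^\infty(\Omega)$ for the norm $\|\nabla\cdot\|_2$. The next result is contained in \cite[Proposition 2.1 and its proof]{HST20}; see also \cite{G}. It holds for every $V$, hence also for $-K$.

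\begin{proposition}\label{oseen}
Consider the equation $-\Delta z-Kz+\nabla\pi=f$ in $\Omega$.
\begin{enumerate}
\item If $f\in\cW_0'$, it has a unique weak solution $z\in\cW_0$, and $\|\nabla z\|_2\le C\|f\|_{\cW_0'}$.
\item If $f\in L^2(\Omega)\cap D^{-1,2}(\Omega)$ and $z\in\cW$ is a weak solution with trace in $W^{3/2,2}(\dO)$, then $z\in L^\infty(\Omega)$ and $\nabla z\in W^{1,2}(\Omega)$, and one can take $\pi\in W^{1,2}(\Omega)$.
\end{enumerate}
\end{proposition}

By \emph{local regularity} we mean the interior and boundary $W^{m+2,q}$ estimates for the Dirichlet problem for the Stokes system, which hold when $\dO\in C^{m+2}$ \cite[Chapter IV]{G}. If $w\in C^1(\overline\Omega)$ is solenoidal and vanishes on $\dO$, then $\nabla w=\partial_nw\otimes n$ there and $\partial_nw=2D(w)n$ is tangential. Hence, at any boundary point,
\begin{equation}\label{shear}
n\times D(w)n=0\quad\Longrightarrow\quad\nabla w=0 .
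\end{equation}

Let $\cT$ consist of the solenoidal $\varphi\in C_0^\infty(\R^3)$ that equal a rigid motion $\varphi_\cS=\ell_\varphi+k_\varphi\times x$ near $\cS$. Its completion $\cH$ for the norm $\|\nabla\varphi\|_2$ is the direct sum of $\cW_0$ and a six-dimensional subspace of $\cT$. For $v,z\in\cW$ and $\varphi\in\cT$ we set
\begin{gather}
\langle Lv,\varphi\rangle=\int_\Omega\big(2D(v):D(\varphi)+v\cdot K\varphi\big)\,dx-\int_\dO(v\cdot n)(\omega\times x)\cdot\varphi\,d\gamma,\label{L}\\
\langle B(v,z),\varphi\rangle=\int_\Omega v\cdot D(\varphi)z\,dx,\qquad E(v)=Lv-B(v,v).\notag
\end{gather}
The divergence theorem in $\cS$ gives
\[
\int_\dO(V\cdot n)(\omega\times x)\cdot\varphi\,d\gamma=m(\xi\times\omega)\cdot\ell_\varphi+((I\omega)\times\omega)\cdot k_\varphi .
\]
The weak form of \eqref{s1}--\eqref{s4} (see \cite[Proposition 7.1]{HST20}) is therefore $E(v)=0$, the control being $v_*=v|_\dO-V$.

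For a tensor field $F$, let $[F]$ be the functional $\varphi\mapsto\int_{\R^3}F:\nabla\varphi\,dx$. We define
\[
Y=\{[F]|_\cT\ ;\ F\in L^{6/5}(\R^3)\cap L^2(\R^3)\},\qquad X=\{v\in\cW\cap L^2(\Omega)\ ;\ Lv\in Y\},\qquad X_0=X\cap\cW_0 .
\]
We give $Y$ the quotient norm and $X$ the norm $\|v\|_{1,2}+\|Lv\|_Y$. These are separable Banach spaces, and $Y\subset\cH'$. The form $B$ is bounded from $W^{1,2}\times W^{1,2}$ to $Y$, so $E:X\to Y$ is a continuous quadratic polynomial.

\begin{lemma}\label{loc}
\begin{enumerate}
\item Let $f$ be a linear functional on $\cT$, or on all solenoidal fields in $C_0^\infty(\R^3)$. Suppose that $f$ vanishes on the fields that are constant in $B_R$, and that $|\langle f,\varphi\rangle|\le M\|\nabla\varphi\|_2$ when $\supp\varphi\subset B_{2R}$. Then $f=[F]$ with $\supp F\subset\overline B_{2R}$ and $\|F\|_2\le CM$.
\item If $z\in\cW$ is a multiple of $\nabla|x|^{-1}$ outside $B_R$, then $Lz$ satisfies these hypotheses, so $z\in X$. Formula \eqref{L} for $\langle Lz,\varphi\rangle$ remains valid for $\varphi\in\cH$ if $z$ has bounded support or $K\varphi\in L^2$.
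\end{enumerate}
\end{lemma}

\begin{proof}
1. Subtract from $\varphi$ its mean over $B_{2R}$, cut off between $B_R$ and $B_{2R}$, and correct the divergence with the Bogovskii operator. The resulting field $\widetilde\varphi$ differs from $\varphi$ by a constant in $B_R$. Thus $|\langle f,\varphi\rangle|=|\langle f,\widetilde\varphi\rangle|\le CM\|\nabla\varphi\|_{2,B_{2R}}$, and Riesz's theorem gives $F$.

2. Since $K\varphi$ is solenoidal, $z\cdot K\varphi$ has mean zero on each sphere $|x|=r>R$. So this term may be integrated over $\Omega_R$ only, and the last assertion follows by density. If $\varphi=\ell$ in $B_R$, then $K\varphi=\nabla((\omega\times x)\cdot\ell)$ there. Integration by parts then reduces $\langle Lz,\varphi\rangle$ to integrals of odd functions over $\partial B_R$, which vanish.
\end{proof}

Consequently the trace map has a bounded right inverse $\cE:W^{1/2,2}(\dO)\to X$. We let $\cE b$ be a multiple of a fixed smooth solenoidal field equal to $\nabla|x|^{-1}$ outside $B_R$, chosen to carry the flux of $b$, plus a solenoidal field supported in $B_R$.

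\section{$L^2$-theory of the linearized problem}\label{s:lin}

We begin in the whole space. Let $M_t$ be the flow of $V$, so that $e^{tK}f=(\nabla M_t)^\top f\circ M_t$. With $\mathbb P$ the Helmholtz projection, set
\[
Sf=\lim_{T\to\infty}\int_0^Te^{t\Delta}e^{tK}\mathbb Pf\,dt
\]
in the sense of distributions. Suppose that a solenoidal $w\in L^6(\R^3)$ solves $-\Delta w-Kw+\nabla\pi=f$, where $f$ is a finite sum of $L^q$ fields and divergences of such fields, $1<q<\infty$. Then $w=Sf$. Indeed, $-\Delta w-Kw-\mathbb Pf$ is tempered and harmonic, hence fixed by $e^{t\Delta}$, and letting $t\to\infty$ shows that it is zero. The integral above thus equals $w-e^{T\Delta}e^{TK}w$, which tends to $w$.

\begin{lemma}\label{whole}
For every $V$,
\begin{equation}\label{S1}
\|S\div F\|_2\le C\|F\|_{6/5},\quad\|S\div F\|_3\le C\|F\|_{3/2},\quad\|S\div F\|_6\le C\|F\|_2,\quad\|\nabla Sf\|_3\le C\|f\|_{3/2}.
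\end{equation}
If $V$ has no zero in $\R^3$, that is, if $\xi\cdot\omega\ne0$ or $\omega=0\ne\xi$, then also
\begin{equation}\label{S2}
\|Sf\|_r\le C\|f\|_q,\qquad 1<q<2,\quad 1/r=1/q-1/2 .
\end{equation}
\end{lemma}

\begin{proof}
On the Fourier side, $e^{tK}$ is an isometry of $L^2$ of each sphere $|\zeta|=\rho$. Hence $\|Sf\|_{\dot H^{s+2}}\le\|f\|_{\dot H^s}$, and \eqref{S1} follows from the Sobolev embeddings.

For \eqref{S2}, choose coordinates $(x_1,x')$ in which $V=ce_1+|\omega|e_1\times x$ with $c\ne0$. The heat semigroup in $x'$ maps $L^q$ to $L^r$ with norm $Ct^{-1/2}$. Therefore
\[
\|Sf(x_1,\cdot)\|_r\le C\int_\R h(x_1-y_1)\|\mathbb Pf(y_1,\cdot)\|_q\,dy_1,\qquad h(s)=\int_0^\infty e^{-(s+ct)^2/4t}\,\frac{dt}t .
\]
In terms of the Bessel function $K_0$ we have $h(s)=2e^{-cs/2}K_0(|cs|/2)\le C|s|^{-1/2}$. The one-dimensional Hardy--Littlewood--Sobolev inequality concludes the proof.
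\end{proof}

The first part of the next lemma is a variant of \cite[Proposition 3.1]{HST20}. The second reflects the known decay of Leray solutions past a translating body \cite{G,GK}.

\begin{lemma}\label{sum}
Let $v\in\cW$.
\begin{enumerate}
\item If $Lv\in Y$, then $v\in X$. If $v\in\cW_0$ and $Lv=[F]$, then $\|v\|_3\le C(\|F\|_{3/2}+\|F\|_2)$.
\item If $V$ has no zero and $E(v)=0$, then $v\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. After subtracting $\cE(v|_\dO)$ we may assume that $v\in\cW_0$, and we extend $v$ by zero. Let $Lv=[F]$. The functional $\int(2D(v):D(\varphi)+v\cdot K\varphi-F:\nabla\varphi)\,dx$, defined on all solenoidal test fields, vanishes on $\cT$. By Lemma \ref{loc} it equals $[F_0]$, where $F_0$ is supported in $\overline B_{2R}$ and $\|F_0\|_2\le C(\|\nabla v\|_2+\|F\|_{2,B_{2R}})$. Thus $v=-S\div(F+F_0)$. Both claims now follow from \eqref{S1} and Proposition \ref{oseen}.

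2. Put $e=\cE(v|_\dO)$ and $w=v-e$. In the same way $w=-S\div(v\otimes v+F_1)$, with $F_1\in L^2$ of bounded support. Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $0$ on a large ball and to $1$ near infinity. Then
\[
w+S(\chi\,w\cdot\nabla v)=-S\big[\div\big((1-\chi)v\otimes v+F_1\big)+(v\cdot\nabla\chi)v+\chi\,e\cdot\nabla v\big].
\]
By Lemma \ref{whole} the right-hand side belongs to $L^{12/5}\cap L^6$. By \eqref{S2} the operator $w\mapsto S(\chi\,w\cdot\nabla v)$ has norm at most $C\|\chi\nabla v\|_2<1$ on each of these two spaces. The Neumann series gives $w\in L^{12/5}$. Hence $Lv=B(v,v)\in Y$, and part 1 applies.
\end{proof}

\begin{proposition}\label{fred}
Let $v\in X$ and $A=E'(v)=L-2B(v,\cdot)$.
\begin{enumerate}
\item The operators $L,A:X_0\to Y$ are Fredholm, and $L$ is injective on $X_0$.
\item If $\mu\in Y'$ and $|\mu(Az)|\le C\|\nabla z\|_2$ for all $z\in X_0$, then $\mu=\langle\cdot,u\rangle$ for some $u\in\cH$.
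\end{enumerate}
\end{proposition}

\begin{proof}
Given $f\in Y$, Proposition \ref{oseen} yields a unique $z\in\cW_0$ such that $Lz=f$ on test fields supported in $\Omega$, and $\|\nabla z\|_2\le C\|f\|_{\cH'}$. The equality holds on all of $\cT$ if and only if six linear functionals of $f$, continuous for the norm of $\cH'$, vanish. In that case $z\in X_0$ by Lemma \ref{sum}. This proves the claims about $L$. The operator $B(v,\cdot):W^{1,2}\to Y$ is compact, by Rellich's theorem and approximation of $v$ in $L^{12/5}\cap L^4$ by fields in $C_0^\infty$. So $A$ is Fredholm too.

For part 2, let $|f|=\inf\{\|F\|_{3/2}+\|F\|_2\ ;\ f=[F]\}$. By the above description of $LX_0$, the functional $\mu$ is continuous for $|\cdot|$, or for the norm of $\cH'$, as soon as its restriction to $LX_0$ is. For $z\in X_0$ we have $\mu(Lz)=\mu(Az)+2\mu(B(v,z))$. Since $v\in L^2\cap L^3$, Lemma \ref{sum} and Proposition \ref{oseen} give
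\[
\|B(v,z)\|_Y\le C(\|z\|_3+\|z\|_6)\le C|Lz|,\qquad |B(v,z)|\le C\|z\|_6\le C\|Lz\|_{\cH'} .
\]
The first inequality shows that $\mu$ is continuous for $|\cdot|$. The second then shows that it is continuous for the norm of $\cH'$.
\end{proof}

Given $A$, let $r_1,\dots,r_\iota$ be a basis of $\cN=X_0\cap\ker A$, and choose $\psi_i\in C_0^\infty(\Omega)$ with $\int r_i\cdot\psi_j=\delta_{ij}$. We shall use the decompositions
\begin{equation}\label{split}
X_0=\cN\oplus X_1,\quad X_1=\Big\{r\in X_0\ ;\ \int_\Omega r\cdot\psi_i=0\text{ for all }i\Big\},\qquad Y=AX_0\oplus Y_1,\quad\dim Y_1<\infty .
\end{equation}

\section{The state system and the cost functional}\label{s:state}

\subsection{The control problems}

A \emph{state} is a weak solution of \eqref{s1}--\eqref{s4} with finite energy, that is, a solenoidal $v\in W^{1,2}(\Omega)$ with $E(v)=0$. Since $Lv=B(v,v)$, states belong to $X$, and the topologies of $X$ and $W^{1,2}(\Omega)$ agree on them. The solutions considered in \cite{HST20} are states.

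\begin{lemma}\label{strong}
If $v$ is a state and $v_*\in W^{3/2,2}(\dO)$, then $(v,p)\in W^{2,2}(\Omega)\times W^{1,2}(\Omega)$ for a suitable pressure $p$.
\end{lemma}

\begin{proof}
We have $v\cdot\nabla v\in L^{3/2}$. By local regularity, $v$ is smooth in $\Omega$ and $\nabla v\in L^3_{loc}(\overline\Omega)$. For a suitable $c$, the field $v-c\nabla|x|^{-1}$ agrees near infinity with a smooth solenoidal field $w$ on $\R^3$. As $K\nabla|x|^{-1}$ is a gradient, $w=Sf$ with $f\in L^{3/2}$. So $\nabla v\in L^3(\Omega)$ by \eqref{S1}. Hence $v\cdot\nabla v\in L^2\cap D^{-1,2}$, and Proposition \ref{oseen} applies.
\end{proof}

This regularity is all that the proof of the energy equation in \cite[Theorem 4.1]{HST20} uses. For such states the drag functional therefore equals \eqref{J}.

Let $\Gamma\subset\dO$ be open and nonempty, and let
\[
\cV_\tau=\{b\in W^{3/2,2}(\dO)\ ;\ b\cdot n=0\},\qquad\cV_\Gamma=\{b\in W^{3/2,2}(\dO)\ ;\ b=0\text{ on }\dO\setminus\Gamma\}.
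\]
Let $\cV$ be one of $\cV_\tau$, $\cV_\Gamma$ and $\cV_\tau\cap\cV_\Gamma$, with any Hilbert norm of $W^{3/2,2}(\dO)$. Let $\cC\subset\cV$ be a finite-dimensional subspace, possibly $\{0\}$. For $0<\kappa\le\infty$ we put $\cV^\kappa=\{b\in\cV\ ;\ \dist(b,\cC)\le\kappa\}$ and consider
\begin{equation}\label{Pk}
\inf\{J(v)\ ;\ v\text{ is a state},\ v_*\in\cV^\kappa\}.
\end{equation}
In \cite{HST20}, $\cC$ is a six-dimensional space of correctors, our $v_*$ is written $v_*+v_*^{\cC}$, and $\xi$, $\omega$, $\kappa$ and the competing states are small. For tangential controls we also consider the problem with no bound and no extra regularity:
\begin{equation}\label{P}
\inf\{J(v)\ ;\ v\text{ is a state},\ v_*\cdot n=0\}.
\end{equation}
A \emph{local minimizer} of \eqref{Pk} is an admissible $\hv$ such that $J(\hv)\le J(v)$ for all admissible $v$ with $\|v-\hv\|_{1,2}+\|v_*-\hv_*\|_\cV$ small. For \eqref{P} only the first norm is used.

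\subsection{The admissible set for tangential controls}

Here $\dO\in C^\infty$. This subsection serves to show that \eqref{P} has competitors; the proof of Theorem \ref{main} does not use it.

\begin{proposition}\label{nonempty}
For all $\xi,\omega\in\R^3$ there is a state with $v_*\in\cV_\tau$.
\end{proposition}

We perturb the solution $v=0$, whose control $-V$ is not tangential. The liquid displaced by the body will be carried along $\dO$ in thin layers by steady streaming. The layers are small in the sense of Hopf's extension (see \cite[Section IX.4]{G}). They are added one at a time on separated scales, as in Nash's iteration for isometric embeddings.

\begin{lemma}\label{onto}
There are smooth solenoidal fields $z_1,\dots,z_N$, tangent to $\dO$ and supported in $B_R$, such that $(r,a)\mapsto L(r+\sum a_iz_i)$ is an isomorphism from $X_0\times\R^N$ onto $Y$.
\end{lemma}

\begin{proof}
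By Proposition \ref{fred}, it suffices to show that a field $u\in\cH$ vanishes if it annihilates $Lz$ for all such fields $z$. It solves $-\Delta u+Ku+\nabla q=0$, so $u\in C^\infty(\overline\Omega)$ and $\eta=\curl u\in W^{1,2}(\Omega)$. Moreover $n\times D(u)n=0$, so that $\eta=2k_u$ on $\dO$ by \eqref{shear}. Since $\Delta\eta=K\eta$, the function $h=|\eta|^2\in W^{1,1}(\Omega)$ satisfies $\Delta h-V\cdot\nabla h=2|\nabla\eta|^2$. Test this with $\min\{1,(h-4|k_u|^2)_+\}$ times a radial cut-off $\psi(|x|/\rho)$, whose derivative along $V$ is $O(1/\rho)$. Letting $\rho\to\infty$, we get $h\le4|k_u|^2$.

If $k_u\ne0$, Hopf's lemma gives $\partial_nh=4k_u\cdot\partial_n\eta>0$ on all of $\dO$. But $n\cdot\partial_n\eta=\div\eta=0$ there, and $n$ is parallel to $k_u$ at some point. Hence $k_u=0$ and $\curl u=0$ in $\R^3$, so $u=0$.
\end{proof}

For a tangential field $\fq$ on $\dO$, define $f_\fq\in Y$ by
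\[
\langle f_\fq,\varphi\rangle=\int_\dO\fq\cdot\big(k_\varphi\times(\xi+2\omega\times x)\big)\,d\gamma .
\]

\begin{lemma}\label{layer}
There are absolute constants $\delta_0,C_0>0$ with the following property. Let $0<\delta\le\delta_0$, and let $\fq$ be a smooth tangential field with $|\fq|\le\delta^2$. Suppose that some $\theta\in C^\infty(\dO)$ satisfies $\nabla\theta\ne0$ and $\fq\cdot\nabla\theta=0$ on $\supp\fq$. Then for each solenoidal $W\in C^\infty(\overline\Omega)$ supported in $B_R$ there are fields $w^\eps$ of the same kind, affine in $W$, such that $w^\eps\cdot n=-\div_\dO\fq$ and, as $\eps\to0$,
\[
\limsup\|d\,w^\eps\|_\infty\le C_0\delta,\qquad w^\eps\to0\text{ in $C^1$ away from }\dO,\qquad E(W+w^\eps)-E(W)\to f_\fq\text{ in }Y .
\]
\end{lemma}

\begin{proof}
\emph{The cell problem.} Consider fields $U=(U^1,U^2,U^3)$ of the variable $y=(y_1,y_3)\in(\R/2\pi\mathbb Z)\times(0,\infty)$, with $\nabla_y=(\partial_1,0,\partial_3)$. A bar denotes the mean in $y_1$. For $0<c<1$ let $H^m_c=e^{-cy_3}W^{m,2}$. There is a linear map $\mathcal R$, bounded from $H_c^m$ to $H_c^{m+2}$ for all $m\ge0$ and all such $c$, for which $U=\mathcal Rf$ solves
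\[
-\Delta_yU+\nabla_yP=f,\qquad\div_yU=0,\qquad U^3|_{y_3=0}=0
\]
with $P\in H_c^{m+1}$. For the part $\bar f$, take $U^3=0$ and obtain $U^1$, $U^2$ and $P$ by integrating from $y_3=\infty$. For the part $f-\bar f$, take the solution that vanishes at $y_3=0$. It contains only Fourier modes $|l|\ge1>c$. Its estimate follows by solving on the whole cylinder by Fourier transform and correcting the trace with the explicit solutions $(a+by_3)e^{ily_1-|l|y_3}$.

The field $U_{\rm lin}=e^{-y_3}\big(\alpha(y_3-1)\sin y_1,\ \beta\cos y_1,\ \alpha y_3\cos y_1\big)$ solves this system with $f=0$. For small $\alpha,\beta$, the equation $U=U_{\rm lin}-\mathcal R(U\cdot\nabla_yU)$ has a unique small solution in $H^2_{1/2}$, of size $O(|\alpha|+|\beta|)$. It solves the Navier--Stokes equations. By bootstrapping, it depends smoothly on $(\alpha,\beta)$ in every $H^m_{1/2}$.

Define the flux $\Phi(U)=\int_0^\infty\bar U\,dy_3$. The components $U^1,U^3$ do not depend on $\beta$, the component $U^1$ is odd in $y_1$, and $U^2$ is linear in $\beta$. Also $\bar U^3=0$ and $\partial_3\bar U^2=\overline{U^2U^3}$. Hence
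\begin{equation}\label{flux}
\Phi(U)=-e_2\int_0^\infty y_3\,\overline{U^2U^3}\,dy_3=\beta\,\phi(\alpha)\,e_2,\qquad\phi(\alpha)=-\alpha/8+O(\alpha^2).
\end{equation}
Any exponentially decaying solenoidal $U$ with $U^3|_{y_3=0}=0$ is the curl of the decaying potential
\[
\mathcal A(U)=\Big(-\int_{y_3}^\infty\bar U^2,\ \int_{y_3}^\infty U^1,\ -\partial_1^{-1}(U^2-\bar U^2)\Big).
\]
The tangential part of $\mathcal A(U)$ at $y_3=0$ is the constant $e_3\times\Phi(U)$.

\emph{The layer.} Near $\dO$ write $x=s-d\,n(s)$ with $s\in\dO$. Put $\lambda(s)=|\nabla\theta(s)|$, and identify $e_1,e_2,e_3$ with the frame $t_1=\nabla\theta/\lambda$, $t_2=t_3\times t_1$, $t_3=-n$. Let $0\le\zeta\le1$ be a smooth cut-off supported in $\{\lambda>0\}$ and equal to $1$ on $\supp\fq$. Let $(U_0,P_0)(s,y)$ be the cell solution with $\alpha=\delta\zeta(s)$ and $\beta=\fq\cdot t_2/\phi(\delta)=O(\delta)$. By \eqref{flux}, $\Phi(U_0)=\fq$.

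For a smooth profile $f(s,y)$, supported in $s\in\supp\zeta$ and exponentially decaying in $y_3$, put $f^\eps(x)=f(s,\theta(s)/\eps,\lambda(s)d/\eps)$. Taylor expansion in $d=\eps y_3/\lambda$ shows that $\nabla f^\eps$ has an expansion in powers of $\eps$ whose coefficients are again such profiles. Its leading term is $\eps^{-1}(\lambda\nabla_yf)^\eps$. With a fixed cut-off $\chi(d)$ and profiles $U_1,P_1$ to be chosen, set
\[
w^\eps=\curl\Big[\chi\big(\mathcal A(U_0)^\eps+\eps\mathcal A(U_1)^\eps-\eps\,t_3\times\Phi(U_1)\big)\Big],\qquad\pi^\eps=\chi\lambda^2\big(\eps^{-2}P_0^\eps+\eps^{-1}P_1^\eps\big).
\]
Then $w^\eps=\eps^{-1}\lambda U_0^\eps+(\lambda U_1+\widetilde U)^\eps+O(\eps)$, where $\widetilde U$ is determined by $U_0$. Consider the residual
\[
\rho^\eps=-\Delta w^\eps+\nabla\pi^\eps-Kw^\eps+(W+w^\eps)\cdot\nabla w^\eps+w^\eps\cdot\nabla W .
\]
Its coefficient of $\eps^{-3}$ vanishes. Its coefficient of $\eps^{-2}$ is
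\[
\lambda^3\big(-\Delta_yU_1+\nabla_yP_1+U_0\cdot\nabla_yU_1+U_1\cdot\nabla_yU_0-G\big),
\]
where $G(s,\cdot)\in\bigcap_mH^m_{1/4}$ is independent of $U_1,P_1$ and affine in $W|_\dO$. We cancel it by solving $U_1=\mathcal R(G-U_0\cdot\nabla_yU_1-U_1\cdot\nabla_yU_0)$. This is a contraction in $H^2_{1/4}$ for small $\delta_0$, and its solution is smooth in $(s,y)$. Then $|\rho^\eps|\le C(\eps^{-1}e^{-cd/\eps}+\eps)$ for some $c>0$, so $\|d\rho^\eps\|_2\to0$. By Hardy's inequality, $E(W+w^\eps)-E(W)\to0$ in $\cW_0'$.

The bound on $d\,w^\eps$ follows from $y_3|U_0|\le C_0\delta$. The potential of $w^\eps$ tends to $0$ in $L^1$ and has tangential trace $t_3\times\fq$. Hence $w^\eps\cdot n=-\div_\dO\fq$, and $\int_\Omega w^\eps\cdot\psi\to\int_\dO\fq\cdot\psi$ for smooth $\psi$. For $\varphi\in\cT$ we have $D(\varphi)=0$ near $\dO$, and therefore
\[
\langle E(W+w^\eps)-E(W),\varphi\rangle\to\int_\dO\fq\cdot\big[K\varphi_\cS-\nabla((\omega\times x)\cdot\varphi_\cS)\big]\,d\gamma=\langle f_\fq,\varphi\rangle .
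\]
Since $\cW_0$ has codimension six in $\cH$, the convergence holds in $\cH'$. By Lemma \ref{loc} it holds in $Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonempty}]
Choose a smooth tangential $\fq$ with $-\div_\dO\fq=V\cdot n$. Then $\int_\dO\fq\cdot\psi=-\int_\cS V\cdot\psi$ for all gradients $\psi$. Adding $n\times\nabla(c\cdot n)$ to $\fq$, with $c\in\R^3$, preserves the divergence and changes $\int_\dO\fq\cdot(k\times x)$ by $-2\int_\dO(c\cdot n)(k\cdot n)$. So we can arrange the same identity for all $\psi=k\times x$, and hence for all affine $\psi$. Since $\int_\cS V\cdot(k\times(2V-\xi))\,dx=0$, we obtain $f_\fq=0$.

Using a partition of unity and coordinate vector fields, write $\fq$ as a finite sum of fields to which Lemma \ref{layer} applies with a given $\delta$. Start from $z_a=\sum a_iz_i$ and add the corresponding layers in turn, each with a sufficiently small $\eps$. At each step, $d$ times the sum of the earlier layers is small near $\dO$, while the new layer is small elsewhere. So the bounds on $d\,w^\eps$ do not add up. We obtain smooth fields $W_a$, affine in $a$, such that for $|a|\le1$
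\[
W_a\cdot n=V\cdot n,\qquad\|d(W_a-z_a)\|_\infty\le2C_0\delta,\qquad\|E(W_a)-E(z_a)\|_Y\le\delta .
\]
For $r\in X_0$ we have
\[
E(W_a+r)=L(r+z_a)-B(r+z_a,r+z_a)+\big[E(W_a)-E(z_a)-2B(W_a-z_a,r)\big].
\]
The bracket is a quadratic polynomial in $(r,a)$. By Hardy's inequality it is $O(\delta)$ on the unit ball, and hence so is its derivative. For small $\delta$, Lemma \ref{onto} and the contraction principle give $(r,a)$ with $E(W_a+r)=0$.
\end{proof}

\section{Existence of optimal controls}\label{s:ex}

\begin{theorem}\label{exist}
Let $\dO\in C^\infty$ and $\xi,\omega\in\R^3$. Then $J$ attains its minimum on the set
\[
\{v\in\cW\ ;\ E(v)=0,\ v_*\cdot n=0\}.
\]
Unless $V$ is a pure rotation, every minimizer is a state, and hence solves \eqref{P}.
\end{theorem}

\begin{proof}
The set is nonempty by Proposition \ref{nonempty}, and $J(v)=2\|D(v)\|_2^2$ on it. By Korn's inequality in $\Omega_R$ modulo rigid motions, each $v\in\cW$ has an extension $\widetilde v$ to $\R^3$ with $\|D(\widetilde v)\|_2\le C\|D(v)\|_2$. Also $\|\nabla\widetilde v\|_2^2\le2\|D(\widetilde v)\|_2^2$. A minimizing sequence thus has a subsequence that converges weakly in $\cW$ and strongly in $L^2_{loc}(\overline\Omega)$. The constraints pass to the limit, and $J$ is lower semicontinuous. If $V$ has no zero, minimizers are states by Lemma \ref{sum}. If $V=0$, the only minimizer is $v=0$.
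\end{proof}

The same proof gives a solution of \eqref{Pk} when $V$ has no zero, $\kappa<\infty$, the admissible set is nonempty, and either $\cV\subset\cV_\tau$ or $\cC=\{0\}$.

\section{Abnormal multipliers}\label{s:abn}

We return to $\dO\in C^3$. In this section $v$ is an arbitrary state and $A=E'(v)$. Let $X_\Gamma$ be the space of $z\in X$ whose trace is a tangential $C^2$ field with compact support in $\Gamma$. The \emph{index} of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite.

\begin{proposition}\label{rigid}
Let $u\in\cH$ satisfy $\langle Az,u\rangle=0$ for all $z\in X_\Gamma$. If the form
\[
Q(z)=\int_\Omega z\cdot D(u)z\,dx
\]
has finite index on $X_\Gamma\cap\ker A$, then $u=0$.
\end{proposition}

We keep these hypotheses throughout the section and put $w=u-u_\cS$. The field $u$ solves
\begin{equation}\label{adj}
-\Delta\varphi+\nabla\pi+K\varphi-2D(\varphi)v=g
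\end{equation}
with $g=0$. More generally, let $\varphi\in\cH$ solve \eqref{adj} in $\Omega\cap\mathcal B$ for a ball $\mathcal B$, and let $\mathcal B'$ be a smaller concentric ball. Since $v\in L^6$, local regularity with the successive exponents $3/2,2,3,4,6$ gives
\begin{equation}\label{adjest}
\|\varphi\|_{2,s,\Omega\cap\mathcal B'}\le C\big(\|g\|_{s,\Omega\cap\mathcal B}+\|\nabla\varphi\|_2\big),\qquad s=2,6 .
\end{equation}

\begin{lemma}\label{reg}
We have $\nabla w=0$ on $\Gamma$, and $w\in W^{4,2}$ near each point of $\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{adjest}, $w\in W^{2,6}_{loc}(\overline\Omega)$. Integrating by parts in $\langle A\cE b,u\rangle=0$, for tangential $b$ supported in $\Gamma$, we find $n\times D(w)n=0$ on $\Gamma$. So $\nabla w=0$ there by \eqref{shear}.

The rest of the proof is local near a point of $\Gamma$. The field $dv$ vanishes on $\dO$. With $p\in L^2_{loc}(\overline\Omega)$ the pressure of $v$, it solves
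\[
-\Delta(dv)+\nabla(dp)=d(Kv-v\cdot\nabla v)-2\nabla d\cdot\nabla v-v\Delta d+p\nabla d,\qquad\div(dv)=v\cdot\nabla d .
\]
Local regularity gives $dv\in W^{2,3/2}$, hence $d\nabla v\in L^3$, and then $dv\in W^{2,2}$. Thus $d\nabla v\in L^6$ and $d\nabla^2v\in L^2$.

Let $f=D(w)v$. Then $|\nabla f|\le C(|\nabla^2w||v|+d^{-1}|\nabla w|\,|d\nabla v|)$. By Hardy's inequality, $d^{-1}\nabla w$ is as integrable as $\nabla^2w$. So $\nabla f\in L^3$ and $w\in W^{3,3}\subset W^{2,12}$. This in turn gives $\nabla f\in L^4$ and $w\in W^{3,4}\subset C^2$. Now $|\nabla w|\le Cd$, whence
\[
|\nabla^2f|\le C\big(|\nabla^3w||v|+|\nabla v|+d|\nabla^2v|\big)\in L^2 .
\]
Each $\partial_iw$ therefore solves a Stokes system with right-hand side in $W^{1,2}$, and it vanishes on $\Gamma$. Hence $\partial_iw\in W^{3,2}$.
\end{proof}

\begin{lemma}\label{goh}
The traces of $\nabla^2w$ and $\nabla^3w$ vanish on $\Gamma$.
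\end{lemma}

\begin{proof}
Let $j\in\{1,2\}$, and suppose that the derivatives of $w$ of order at most $j$ vanish on $\Gamma$. Then $\nabla^{j+1}w=a\otimes(-n)^{\otimes(j+1)}$ on $\Gamma$, where $a\cdot n=0$ because $\div w=0$. Assume that $a\ne0$ on a set of positive measure. Almost every boundary point is an $L^2$-Lebesgue point of a given $W^{1,2}$ function, with the trace as its value \cite[Sections 4.8 and 5.3]{EG}. So, for any $M$, we can choose distinct points $x_1,\dots,x_M\in\Gamma$ with $a(x_i)\ne0$ that are Lebesgue points of both $\nabla^{j+1}w$ and $v$.

\emph{Step 1: a Stokes flow in the half-space.} Take a real, even, nonzero $\phi_0\in C_0^\infty(\R^2\setminus\{0\})$, and put $\phi(y)=\int e^{i\zeta\cdot y'-|\zeta|y_3}\phi_0(\zeta)\,d\zeta$. This function is harmonic and rapidly decreasing in $\{y_3\ge0\}$. For $t\in\R$ let
\[
\mathcal A=(y_3\partial_2\phi,\ -y_3\partial_1\phi,\ t\,\partial_2\phi),\qquad Z=\curl\mathcal A,\qquad P=2\partial_3^2\phi .
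\]
Then $\Delta Z=\nabla P$, $Z_1=t\,\partial_2^2\phi+\partial_3(y_3\partial_1\phi)$ and $Z_3=y_3\partial_3^2\phi$. The integral $\int_{y_3>0}y_3^jZ_1Z_3\,dy$ is affine in $t$. Its slope is $\int y_3^{j+1}\partial_2^2\phi\,\partial_3^2\phi\,dy$, which is negative by Plancherel's theorem in $y'$. We fix $t$ so that
\begin{equation}\label{neg}
\int_{y_3>0}y_3^jZ_1Z_3\,dy=-1 .
\end{equation}

\emph{Step 2: concentration at $x_i$.} Take Cartesian coordinates centred at $x_i$ in which $-n=e_3$ and $a=|a|e_1$ at that point. Locally $\Omega=\{x_3>h(x')\}$, with $h\in C^3$ and $\nabla h(0)=0$. Put $y=(x',x_3-h(x'))$. With a fixed cut-off $\chi$ equal to $1$ near $0$, set
\[
Z^\eps=\curl_y\big(\eps\chi(y)\mathcal A(y/\eps)\big),\qquad z_i=Z^\eps+(Z_1^\eps\partial_1h+Z_2^\eps\partial_2h)e_3,\qquad\pi_i=\eps^{-1}\chi(y)P(y/\eps).
\]
The fields $z_i$ are $C^2$, solenoidal in $x$, and tangent to $\dO$. We take their supports small and disjoint, so that $z_i\in X_\Gamma$. Let $\varrho_i=(1+|x-x_i|/\eps)^{-10}$ on the support of the cut-off, and $\varrho_i=0$ elsewhere. Since $|\nabla h(x')|\le C|x'|$,
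\begin{equation}\label{packet}
|z_i|\le C\varrho_i,\qquad|\Delta z_i-\nabla\pi_i|\le C\eps^{-1}\varrho_i .
\end{equation}
By Taylor's formula in $y_3$ and the Lebesgue point property,
\[
\int_{|y|<\rho,\ y_3>0}\Big|D(u)-\frac{|a(x_i)|}{2\,j!}\,y_3^j(e_1\otimes e_3+e_3\otimes e_1)\Big|^2dy=o(\rho^{2j+3}).
\]
Likewise $\int_{|y|<\rho}|v|^2\le C\rho^3$. Rescaling by $\eps$, summing over dyadic shells and using \eqref{neg}, we get
\begin{equation}\label{signal}
\eps^{-j-3}Q(z_i)\to-\frac{|a(x_i)|}{j!},\qquad\|\varrho_iD(u)\|_2\le C\eps^{j+3/2},\qquad\|\varrho_i(1+|v|)\|_s\le C\eps^{3/s}\quad(1\le s\le2).
\end{equation}

\emph{Step 3: correction to an element of $\ker A$.} Let $z=\sum c_iz_i$ with $|c|=1$. By \eqref{split}, the condition $Az\in AX_0$ amounts to $\dim Y_1$ linear equations for $c$. When it holds, there is a unique $r\in X_1$ with $A(z+r)=0$. Let $O_\delta=\bigcup_iB_\delta(x_i)$ for small $\delta>0$. We claim that
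\begin{equation}\label{corr}
\|r\|_2\le C\eps^{5/2},\qquad\|r\|_{4,\Omega\setminus O_\delta}\le C_\delta\,\eps^3 .
\end{equation}

We argue by duality. Let $g$ have norm $1$ in $L^2(\Omega)$ or in $L^{4/3}(\Omega)$, and put $\widetilde g=g-\sum_l(\int g\cdot r_l)\psi_l$. Since $\widetilde g$ annihilates $\cN$, there is $\mu\in Y'$ with $\|\mu\|\le C$ and $\mu(Ar')=\int r'\cdot\widetilde g$ for all $r'\in X_0$. By Lemma \ref{loc} and the Hahn--Banach theorem, there is $\varphi\in\cH$ with $\|\nabla\varphi\|_2\le C$ such that $\mu(Az')=\langle Az',\varphi\rangle$ for all $z'\in\cW$ supported in $B_R$. Thus $\varphi$ solves \eqref{adj} in $\Omega_R$ with right-hand side $\widetilde g$, and
\[
\int_\Omega r\cdot g\,dx=\int_\Omega r\cdot\widetilde g\,dx=-\langle Az,\varphi\rangle .
\]
Writing $D(\varphi)=D(\varphi-\varphi_\cS)$, integrating by parts and using \eqref{packet}, we find
\begin{equation}\label{dual}
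|\langle Az_i,\varphi\rangle|\le C\int_\Omega\varrho_i\Big(\eps^{-1}|\varphi-\varphi_\cS|+(1+|v|)|\nabla\varphi|+|\varphi|\Big)dx .
\end{equation}

Suppose first that $g\in L^2$. Then \eqref{adjest} bounds $\varphi$ in $W^{2,2}$ on the support of $\varrho_i$. So $\nabla\varphi$ is bounded in $L^6$ there, and $|\varphi-\varphi_\cS|\le C|x-x_i|^{1/2}$. By \eqref{signal} with $s=6/5$, the right-hand side of \eqref{dual} is $O(\eps^{5/2})$.

Suppose next that $g\in L^{4/3}$ vanishes in $O_\delta$. Then \eqref{adjest} with $s=6$ bounds $\nabla\varphi$ uniformly in $O_{\delta/2}$, while $\varrho_i\le C_\delta\eps^{10}$ elsewhere. The right-hand side of \eqref{dual} is then at most $C_\delta\eps^3$. This proves \eqref{corr}.

\emph{Step 4: the index.} Since $|D(u)|\le C\delta$ in $O_\delta$ and $D(u)\in L^2(\Omega)$, estimates \eqref{signal} and \eqref{corr} give
\[
|Q(z+r)-Q(z)|\le C\eps^{j+4}+C\delta\eps^5+C_\delta\eps^6 .
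\]
As $j+3\le5$ and $\delta$ is arbitrary, this is $o(\eps^{j+3})$, uniformly in $c$. On the other hand $Q(z)=\sum c_i^2Q(z_i)\le-c_0\eps^{j+3}$ with $c_0>0$. So for small $\eps$ the form $Q$ is negative definite on a subspace of $X_\Gamma\cap\ker A$ of dimension at least $M-\dim Y_1$. For large $M$ this contradicts the hypothesis. Hence $a=0$, first for $j=1$ and then for $j=2$.
\end{proof}

Since $v$ may be unbounded near $\dO$, we need a Carleman estimate that tolerates singular coefficients. The following one is of the type used by Mazzeo \cite{Ma}.

\begin{lemma}\label{carl}
Let $x_0\in\dO$, $0<\rho\le1$ and $\vartheta=(\rho^2-|x-x_0|^2)/d$. There is $c>0$ such that, for all large $\tau$ and all $f\in W^{2,2}$ with compact support in $G=\{x\in\Omega\ ;\ \vartheta>1/c\}$,
\[
\tau^3\|\vartheta^\tau d^{-2}f\|_2^2+\tau\|\vartheta^\tau d^{-1}\nabla f\|_2^2\le C\|\vartheta^\tau\Delta f\|_2^2 .
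\]
\end{lemma}

\begin{proof}
Let $\psi=\tau\log\vartheta$. In $G$ we have $d<c(\rho^2-|x-x_0|^2)\le c$, so that
\[
\nabla\psi=-\frac\tau d\big(\nabla d+O(c)\big),\qquad\nabla^2\psi=\frac\tau{d^2}\big(\nabla d\otimes\nabla d+O(c)\big),\qquad|\nabla^3\psi|\le\frac{C\tau}{d^3}.
\]
Put $g=e^\psi f$, $I_0=\tau^3\|d^{-2}g\|_2^2$ and $I_1=\tau\|d^{-1}\nabla g\|_2^2$. Then $e^\psi\Delta f=P_+g+P_-g$, with $P_+=\Delta+|\nabla\psi|^2$ and $P_-=-2\nabla\psi\cdot\nabla-\Delta\psi$. Integration by parts gives
\begin{align*}
2\int P_+g\,P_-g&=\int\Big(4\nabla^2\psi(\nabla g,\nabla g)+4\nabla^2\psi(\nabla\psi,\nabla\psi)g^2+2g\nabla\Delta\psi\cdot\nabla g\Big)\\
&\ge4I_0-C(c+\tau^{-1})(I_0+I_1).
\end{align*}
Testing $P_+g$ with $\tau d^{-2}g$ gives $I_1\le C(I_0+\|P_+g\|_2^2)$. For small $c$ and large $\tau$ it follows that $I_0+I_1\le C\|P_+g+P_-g\|_2^2$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
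Let $\eta=\curl w$. We have $\curl Ku_\cS=-2\omega\times k_u$ and $\curl(2D(w)v)=v\cdot\nabla\eta+O(|\nabla v||\nabla w|)$. The curl of \eqref{adj} therefore gives, on bounded subsets of $\Omega$,
\begin{equation}\label{vort}
|\Delta\eta+2\omega\times k_u|\le C(1+|v|)|\nabla\eta|+C(1+|\nabla v|)|\nabla w|,\qquad\Delta w=-\curl\eta .
\end{equation}
Fix $x_0\in\Gamma$. By Lemmas \ref{reg} and \ref{goh}, the extension of $w$ by zero is $W^{4,2}$ near $x_0$, and $d^{-1}\nabla^iw\in L^2$ there for $i\le3$. Dividing \eqref{vort} by $d$, we see that $d^{-1}|\omega\times k_u|$ is integrable near $x_0$. Hence $\omega\times k_u=0$.

Next we show that $w$ vanishes to infinite order on $\Gamma$ near $x_0$. For $x\in\Gamma$ near $x_0$, let $\widetilde w$ be a multiple of $w(x+\rho\,\cdot)$ with $\|\nabla^3\widetilde w\|_{2,B_1}=1$ (if there is none, $w=0$ in $B_\rho(x)$). This function vanishes on almost half of $B_1$, so it is bounded in $W^{3,2}(B_1)$. Since $v\in L^6$ and $\nabla v\in L^2$, \eqref{vort} yields $\|\Delta\curl\widetilde w\|_{2,B_1}\le C\rho^{1/2}$. Any weak limit as $\rho\to0$ is thus biharmonic and zero on a half-ball, hence zero. By compactness and interior estimates for $\Delta^2\widetilde w=-\curl\Delta\curl\widetilde w$, we get $\|\nabla^3\widetilde w\|_{2,B_{1/2}}\to0$, uniformly in $x$. Iteration gives $\|\nabla^3w\|_{2,B_\rho(x)}\le C_N\rho^N$ for every $N$. Therefore $d^{-N}\nabla^iw\in L^2$ near $x_0$ for all $N$ and $i\le3$.

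The rescaled fields $d(x)\,v(x+d(x)\,\cdot)$ are bounded in $W^{1,2}(B_1)$. Interior regularity thus gives $|v|\le C/d$ and $|\nabla v|\le C/d^2$ near $\dO$. By \eqref{vort}, the pair $f=(w,d\,\eta)$ satisfies
\[
|\Delta f|\le C\big(d^{-1}|\nabla f|+d^{-2}|f|\big).
\]
Take $\rho$ small in Lemma \ref{carl}, and let $\chi$ be a smooth function of $\vartheta$, equal to $0$ for $\vartheta\le3/(2c)$ and to $1$ for $\vartheta\ge2/c$. Because $f$ vanishes to infinite order at $d=0$, the lemma applies to $\chi f$. For large $\tau$ we absorb the lower order terms and obtain $\|\vartheta^\tau d^{-2}\chi f\|_2\le C(2/c)^\tau$. Letting $\tau\to\infty$, we find $w=0$ on the nonempty open set $\{\vartheta>2/c\}$.

Inside $\Omega$ the coefficients in \eqref{vort} are locally bounded. The classical unique continuation theorem \cite{Aro}, applied to $(w,\eta)$, gives $w=0$ in $\Omega$. Thus $u$ is a rigid motion in $L^6$, and $u=0$.
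\end{proof}

\section{Necessary first order conditions}\label{s:opt}

\subsection{The Lagrangian}

The following rule is a case of Arutyunov's second order conditions \cite{Ar}. We include the short proof by penalization.

\begin{lemma}\label{aru}
Let $j,h$ (real-valued) and $g$ (with values in $\R^m$) be $C^2$ near $0$ in a Banach space. Suppose that $0$ is a local minimizer of $j$ subject to $g=0$ and $h\le0$. Then there are $\lambda,\nu\ge0$ and $\beta\in\R^m$, with $\lambda+\nu+|\beta|=1$ and $\nu h(0)=0$, such that $\mathcal L=\lambda j+\nu h-\beta\cdot g$ satisfies $\mathcal L'(0)=0$ and $\mathcal L''(0)$ has index at most $m+1$.
\end{lemma}

\begin{proof}
Suppose first that the space is Euclidean. Let $x_k$ minimize $j+|x|^4+k|g|^2+kh_+^3$ on a small closed ball. Then $x_k\to0$. Normalize $(1,3kh_+(x_k)^2,-2kg(x_k))$ to obtain $(\lambda_k,\nu_k,\beta_k)$, and pass to a convergent subsequence. The corresponding Lagrangians satisfy $\mathcal L_k'(x_k)\to0$. They also satisfy $\mathcal L_k''(x_k)\ge-o(1)$ on $\ker g'(x_k)\cap\ker h'(x_k)$, which has codimension at most $m+1$. So the limit has the required properties.

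In general, the triples that work on a given finite-dimensional subspace form a nonempty compact set, which shrinks as the subspace grows. These sets therefore have a common point.
\end{proof}

To apply the lemma we reduce the state system to finitely many equations. Let $\hv$ be a state and $A=E'(\hv)$, and use \eqref{split}. The map $A:X_1\to AX_0$ is an isomorphism. By the implicit function theorem, the fields $v\in X$ near $\hv$ with $E(v)\in Y_1$ are exactly
\begin{equation}\label{chart}
\Psi(b,e)=\hv+\cE b+e+r(b,e),\qquad(b,e)\text{ near $0$ in }W^{1/2,2}(\dO)\times\cN,
\end{equation}
where $r$ is analytic with values in $X_1$. The states near $\hv$ correspond to the zeros of the $Y_1$-valued map $g=E\circ\Psi$, and the control of $\Psi(b,e)$ is $\hv_*+b$.

Put $N(b)=\dist(b,\cC)^2$ for $b\in\cV$. We call a state $v$ with $v_*\in\cV$ \emph{singular} if there is $\mu\in Y'$ such that $\mu(E'(v)z)=N'(v_*)z|_\dO$ for all $z\in X$ with trace in $\cV$. This notion does not involve $J$.

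\begin{proposition}\label{mult}
Let $\hv$ be a local minimizer of \eqref{Pk}, and if $N(\hv_*)=\kappa^2$ assume that $\hv$ is not singular. Then there are $\hu\in\cH$ and $\nu\ge0$, with $\nu=0$ unless $N(\hv_*)=\kappa^2$, such that
\begin{equation}\label{KKT}
\tfrac12J'(\hv)z+\nu N'(\hv_*)z|_\dO=\langle Az,\hu\rangle
\end{equation}
for all $z\in X$ with trace in $\cV$. If $\hv$ is a local minimizer of \eqref{P}, then \eqref{KKT} holds without the term in $\nu$, for all $z\in X$ with $z\cdot n=0$.
\end{proposition}

\begin{proof}
For problem \eqref{Pk} let $\mathcal Z=\cV$. For problem \eqref{P} let $\mathcal Z$ be the space of tangential fields in $W^{1/2,2}(\dO)$. In each case $\mathcal Z$ contains the traces of the fields in $X_\Gamma$. Apply Lemma \ref{aru} on $\mathcal Z\times\cN$ to $j=\frac12J\circ\Psi$, to $g$, and to $h=N(\hv_*+b)-\kappa^2$. If there is no bound, take $h=-1$. We obtain $\lambda$, $\nu$ and $\beta\in Y_1'$.

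Define $\mu\in Y'$ by $\mu=\beta$ on $Y_1$ and $\mu(Ar)=\frac\lambda2J'(\hv)r$ for $r\in X_1$. Then
\begin{equation}\label{FJ}
\tfrac\lambda2J'(\hv)z+\nu N'(\hv_*)z|_\dO=\mu(Az).
\end{equation}
This holds for $z\in X_1$ by definition, and for $z=\Psi'(0)(b,e)$ because $\mathcal L'(0)=0$. It therefore holds for all $z\in X$ with trace in $\mathcal Z$. For $z\in X_0$ the left-hand side is $2\lambda\int D(\hv):D(z)$. So Proposition \ref{fred} gives $\mu=\langle\cdot,u\rangle$ with $u\in\cH$. If $\lambda>0$, we divide by $\lambda$ and are done.

Suppose that $\lambda=0$. If $\nu>0$, the bound is active and $\hv$ is singular by \eqref{FJ}, which we have excluded. So $\nu=0$. Then $\beta\ne0$, hence $u\ne0$, and $\langle Az,u\rangle=0$ on $X_\Gamma$. Since $\Psi''(0)$ takes values in $X_1$,
\[
\mathcal L''(0)\big[(b,e),(b,e)\big]=2\mu(B(z,z))=2Q(z),\qquad z=\Psi'(0)(b,e).
\]
Every $z\in X_\Gamma\cap\ker A$ is of this form. Thus $Q$ has finite index on $X_\Gamma\cap\ker A$, and Proposition \ref{rigid} gives $u=0$. This is a contradiction.
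\end{proof}

\subsection{Exceptional values of the bound}

Let $\Sigma$ be the set of $\kappa\in(0,\infty)$ such that $N(v_*)=\kappa^2$ for some singular state $v$. The next proof is the usual argument for the Morse--Sard theorem for analytic Fredholm functionals \cite{FNSS}.

\begin{lemma}\label{count}
The set $\Sigma$ is at most countable.
\end{lemma}

\begin{proof}
Since $X$ is separable, it suffices to consider the singular states in one chart \eqref{chart}, centred at a state with $\hv_*\in\cV$. If $\Psi(b,e)$ is singular with multiplier $\mu$, then $(b,e,\mu|_{Y_1})$ is a critical point of
\[
\Lambda(b,e,\beta)=N(\hv_*+b)-\beta(g(b,e)),
\]
with critical value $N(\hv_*+b)$. The function $\Lambda$ is analytic on an open subset of the separable Hilbert space $\cV\times\cN\times Y_1'$. Its Hessian is twice the identity plus a compact operator, because $g$ is analytic for $b\in W^{1/2,2}(\dO)$ and $\cV$ embeds compactly in that space.

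Near a critical point, the Lyapunov--Schmidt method therefore reduces $\Lambda$ to an analytic function of finitely many variables with the same critical values. By the \L ojasiewicz gradient inequality, $\Lambda$ is constant on the nearby critical points. Countably many such neighbourhoods cover the critical set.
\end{proof}

\subsection{The optimality system}

\begin{theorem}\label{main}
Let $\dO$ be of class $C^3$, let $\xi,\omega\in\R^3$ be arbitrary, and let $\cV$ be $\cV_\tau$, $\cV_\Gamma$ or $\cV_\tau\cap\cV_\Gamma$. Let $0<\kappa\le\infty$, and let $\hv$ be a local minimizer of \eqref{Pk}, with pressure $\widehat p\in W^{1,2}(\Omega)$. Assume either that $\dist(\hv_*,\cC)<\kappa$ or that $\kappa$ lies outside the countable set $\Sigma$. Then the adjoint system
\begin{equation}\label{adjoint}
\begin{gathered}
-\div\sigma(\hu-\hv,\widehat q-\widehat p)-2D(\hu)\hv+V\cdot\nabla\hu-\omega\times\hu=0,\qquad\div\hu=0\quad\text{in }\Omega,\\
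\hu=\ell_{\hu}+k_{\hu}\times x\quad\text{on }\dO,\qquad\lim_{|x|\to\infty}\hu(x)=0
\end{gathered}
\end{equation}
has a solution with $\hu\in L^6(\Omega)$, $\nabla\hu,\widehat q\in W^{1,2}(\Omega)$ and $K\hu\in L^2(\Omega)$, such that
\begin{equation}\label{VI}
\int_\dO\mathfrak G\cdot(v_*-\hv_*)\,d\gamma\ge0\qquad\text{for all }v_*\in\cV^\kappa,
\end{equation}
where
\[
\mathfrak G=\sigma(\hv-\hu,\widehat p-\widehat q)n+\tfrac14|\hv|^2n+\tfrac12(\hv_*\cdot n)\hv+\big((\omega\times x)\cdot\hu\big)n .
\]
In particular, $\mathfrak G$ is orthogonal in $L^2(\dO)$ to $\cC$, and to all of $\cV$ if $\dist(\hv_*,\cC)<\kappa$. For tangential controls only the first term of $\mathfrak G$ contributes.
\end{theorem}

\begin{proof}
Proposition \ref{mult} provides $\hu$ and $\nu$. Taking $z\in C_0^\infty(\Omega)$ in \eqref{KKT}, we see that $\hu$ is a weak solution of
\[
-\Delta\hu+K\hu+\nabla\widehat q=2D(\hu)\hv-\div\sigma(\hv,\widehat p).
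\]
By Lemma \ref{strong}, $\hv\in L^3\cap L^\infty$ and the right-hand side lies in $L^2\cap D^{-1,2}$. Proposition \ref{oseen} and the equation give the stated regularity and \eqref{adjoint}.

Let $b\in\cV$ and $z=\cE b$. Then
\[
\tfrac12J'(\hv)z=2\int_\Omega D(\hv):D(z)\,dx+\int_\dO\big(\tfrac14|\hv|^2n+\tfrac12(\hv_*\cdot n)\hv\big)\cdot b\,d\gamma .
\]
By Lemma \ref{loc} we may compute $\langle Az,\hu\rangle$ from \eqref{L}. Integrating by parts and using \eqref{adjoint}, we obtain
\begin{equation}\label{green}
\tfrac12J'(\hv)z-\langle Az,\hu\rangle=\int_\dO\mathfrak G\cdot b\,d\gamma .
\end{equation}
So $\int_\dO\mathfrak G\cdot b\,d\gamma=-\nu N'(\hv_*)b$. If $\nu>0$, then $N(\hv_*)=\kappa^2$, and convexity gives $N'(\hv_*)(v_*-\hv_*)\le N(v_*)-\kappa^2\le0$ for $v_*\in\cV^\kappa$. This proves \eqref{VI}.
\end{proof}

\begin{theorem}\label{smooth}
Let $\dO\in C^\infty$ and $\xi,\omega\in\R^3$. Every local minimizer $\hv$ of \eqref{P} belongs to $C^\infty(\overline\Omega)\cap W^{2,2}(\Omega)$. Moreover, \eqref{adjoint} has a solution in the class of Theorem \ref{main} such that
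\[
n\times D(\hv-\hu)n=0\quad\text{on }\dO .
\]
Unless $V$ is a pure rotation, \eqref{P} has a global minimizer, and it has these properties.
\end{theorem}

\begin{proof}
Take $\hu$ from Proposition \ref{mult} and put $w=\hv-\hu$. By \eqref{KKT}, applied to tangential $z$ of bounded support, $w$ is a weak solution of the Stokes problem with perfect slip
\[
-\Delta w+\nabla\pi=K\hu-2D(\hu)\hv\ \text{ in }\Omega,\qquad w\cdot n=(V-\hu_\cS)\cdot n,\quad n\times D(w)n=0\ \text{ on }\dO .
\]
This boundary value problem is elliptic and has the same local regularity as the Dirichlet problem (see \cite{AR} for the $L^q$ theory). In turn, $\hv$ solves \eqref{s1} with the Dirichlet data $w+\hu_\cS$.

We now work locally in $\overline\Omega$. Both $D(\hu)\hv$ and $\hv\cdot\nabla\hv$ lie in $L^{3/2}$. So $w$, then $\hv$, and then $\hu$ lie in $W^{2,3/2}$. The two products are now in $L^2$, and so $\hv,\hu\in W^{2,2}$. If $\hv,\hu\in W^{m,2}$ with $m\ge2$, the products are in $W^{m-1,2}$, and so $\hv,\hu\in W^{m+1,2}$. Hence $\hv\in C^\infty(\overline\Omega)$.

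It follows that $\hv$ is a local minimizer of \eqref{Pk} with $\cV=\cV_\tau$ and $\kappa=\infty$. Lemma \ref{strong} and Theorems \ref{main} and \ref{exist} give the remaining assertions.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} uses $\kappa\notin\Sigma$ only to know that $\hv$ is not singular. In the setting of \cite{HST20} this is automatic when the bound is active. Indeed, $N'$ vanishes on $\cC$, so the multiplier of a singular state solves the homogeneous version of the linear problem in \cite[Theorem 7.4]{HST20}. It is therefore zero, which forces $N(\hv_*)=0$.
\end{remark}

\begin{remark}\label{sharp}
In general the exceptional set cannot be dropped. Let $\dO\in C^\infty$, $\Gamma=\dO$, $\cV=\cV_\Gamma$, $\cC=\{0\}$ and $\omega=0$, and let $\xi\ne0$ be small. By Lemma \ref{onto}, the controls of the states near $v=0$ form a submanifold $\mathcal M\subset\cV$ of finite codimension through $-\xi$. The vector $\xi$ is not tangent to $\mathcal M$ there. Indeed, if $Lz=0$ and $z|_\dO=\xi$, then testing with $z$ gives $D(z)=0$, which is impossible.

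By Korn's inequality, the quadratic part of $J$ at $v=0$ is positive. So there are points $b_0\in\mathcal M$ arbitrarily near $-\xi$ that are not critical for $J|_{\mathcal M}$. Choose one with $b_0\notin T=T_{b_0}\mathcal M$, and a complement $T'$ of $T$ containing $b_0$. Near $b_0$, the points of $\mathcal M$ are $b_0+t+t'$ with $t\in T$, $t'\in T'$ and $t'=O(\|t\|^2)$. Give $\cV=T\oplus T'$ the equivalent Hilbert norm $(k\|t\|^2+\|t'\|^2)^{1/2}$ with $k$ large, and let $\kappa$ be the norm of $b_0$.

The state with control $b_0$ is then isolated in the admissible set, so it is a local minimizer. If \eqref{VI} held, $\mathfrak G$ would annihilate $T$. For $\omega=0$, identity \eqref{green} is valid for every $z\in X$ with trace $b$. Taking $z\in\ker A$, we would conclude that $b_0$ is critical for $J|_{\mathcal M}$, which it is not.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} F. Abergel and E. Casas, Some optimal control problems of multistate equations appearing in fluid mechanics, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} \textbf{27} (1993), 223--247.

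\bibitem{AS} A.A. Agrachev and A.V. Sarychev, Abnormal sub-Riemannian geodesics: Morse index and rigidity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{13} (1996), 635--690.

\bibitem{AR} C. Amrouche and A. Rejaiba, $L^p$-theory for Stokes and Navier--Stokes equations with Navier boundary condition, \emph{J. Differential Equations} \textbf{256} (2014), 1515--1547.

\bibitem{Aro} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} \textbf{36} (1957), 235--249.

\bibitem{Ar} A.V. Arutyunov, Second-order conditions in extremal problems. The abnormal points, \emph{Trans. Amer. Math. Soc.} \textbf{350} (1998), 4341--4365.

\bibitem{BDVZ} M. Bonnet, K. Das, S. Veerapaneni and H. Zhu, Slip optimization on arbitrary 3D microswimmers: a reduced-dimension and boundary-integral framework, arXiv:2604.07310.

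\bibitem{EG} L.C. Evans and R.F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FL} C. Fabre and G. Lebeau, Prolongement unique des solutions de l'\'equation de Stokes, \emph{Comm. Partial Differential Equations} \textbf{21} (1996), 573--596.

\bibitem{FNSS} S. Fu\v c\'\i k, J. Ne\v cas, J. Sou\v cek and V. Sou\v cek, \emph{Spectral Analysis of Nonlinear Operators}, Lecture Notes in Math. 346, Springer, 1973.

\bibitem{G99} G.P. Galdi, On the steady self-propelled motion of a body in a viscous incompressible fluid, \emph{Arch. Rational Mech. Anal.} \textbf{148} (1999), 53--88.

\bibitem{G} G.P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, second edition, Springer, 2011.

\bibitem{GK} G.P. Galdi and M. Kyed, Steady-state Navier--Stokes flows past a rotating body: Leray solutions are physically reasonable, \emph{Arch. Rational Mech. Anal.} \textbf{200} (2011), 21--58.

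\bibitem{GHS} M.D. Gunzburger, L.S. Hou and T.P. Svobodny, Analysis and finite element approximation of optimal control problems for the stationary Navier--Stokes equations with Dirichlet controls, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} \textbf{25} (1991), 711--748.

\bibitem{HST17} T. Hishida, A.L. Silvestre and T. Takahashi, A boundary control problem for the steady self-propelled motion of a rigid body in a Navier--Stokes fluid, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{34} (2017), 1507--1541.

\bibitem{HST20} T. Hishida, A.L. Silvestre and T. Takahashi, Optimal boundary control for steady motions of a self-propelled body in a Navier--Stokes liquid, \emph{ESAIM Control Optim. Calc. Var.} \textbf{26} (2020), Paper No. 92. Statements are numbered as in arXiv:2003.03991.

\bibitem{Ma} R. Mazzeo, Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds, \emph{Amer. J. Math.} \textbf{113} (1991), 25--45.

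\bibitem{NRS} \v S. Ne\v casov\'a, A. Roy and A.L. Silvestre, Steady motion of a self-propelled body in a viscous fluid: Dirichlet boundary conditions with nonzero flux, arXiv:2607.22492.

\end{thebibliography}
\end{document}
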